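\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\nr}[1]{\medskip\noindent\textbf{#1}\ }
\newenvironment{stat}[1]{\medskip\noindent\textbf{#1}\ \itshape}{\par\medskip}

\title[Normal Cartan connections and reductivity]{Normal Cartan connections
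and the reductivity of the structure group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G_0$ be an algebraic group which defines structures of finite type on
bracket generating distributions with a given symbol. We prove that an
invariant normalization condition for the corresponding Cartan connections
exists if and only if $G_0$ is reductive. If the automorphism group of the
symbol is reductive, as it is for ordinary $G$--structures and on contact
manifolds, then a non--reductive $G_0$ admits no natural Cartan connection at
all. For ordinary $G$--structures of finite type with an arbitrary Lie group, a
natural Cartan connection exists if and only if the intrinsic torsion can be
split off invariantly. An example shows that the assumption on the symbol
cannot be omitted.
\end{abstract}

\maketitle

The main theorem of \cite{CSS} attaches a unique normal Cartan connection to
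every almost Hermitian symmetric structure, whatever its torsion. Apart from
the projective structures, which are of second order, these are the
$G_0$--structures whose prolongation is a finite dimensional semisimple Lie
algebra. The aim of this paper is to find all structure groups for which such a
theorem holds.

Much is known about sufficient conditions. The semisimple gradings of any depth
are treated in \cite{Ta79} and \cite{CSch}, see also \cite{CS}. The most
general result is that of \cite{Mo}, in the form given in \cite{Ca}: a filtered
structure of finite type has a canonical Cartan connection provided there is an
invariant normalization condition (Morimoto's condition (C)). This hypothesis
has been verified for particular families, usually by finding a suitable inner
product, see \cite[Proposition 3.10.1]{Mo}, \cite{AD}, \cite{CDT}. In
\cite{DDZ} it is verified for one series of symbols and shown to fail for
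others. In \cite{HM}, Cartan connections are recognized among the step
prolongations by means of the structure function. These results do not describe
the groups which admit a normalization condition. Moreover, the failure of (C)
rules out only one way of constructing a connection.

We deal with both points. By Theorem 3.3, an algebraic group $G_0$ of finite
type admits a normalization condition if and only if it is reductive. This
holds for every fundamental symbol, and the theorem also contains a criterion
for non--algebraic groups. Theorem 3.4 concerns all natural constructions, which
may be nonlinear and of any order. If the automorphism group of the symbol is
reductive, they too exist only for reductive $G_0$. For ordinary
$G$--structures of finite type, Theorem 4.2 gives a necessary and sufficient
condition with no assumption on the group. One might expect reductivity to be
necessary for natural connections with every symbol. Theorem 4.6 disproves this.

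\section{Structures of finite type and their Cartan connections}

\nr{1.1.}
Let $\m=\m_{-\mu}\oplus\dots\oplus\m_{-1}\neq0$ be a real graded Lie algebra
generated by $\m_{-1}$. We write $A$ for the group of its grading preserving
automorphisms and $\fa$ for the Lie algebra of $A$. Let $G_0\subset A$ be a Lie
subgroup, not necessarily closed or connected, with Lie algebra $\g_0$. A
\emph{$G_0$--structure} on a manifold $M$ consists of a distribution of constant
symbol $\m$, with derived flag $T^{-1}M\subset\dots\subset T^{-\mu}M=TM$, and a
reduction $\cG_0\to M$ to $G_0$ of the bundle of graded isomorphisms
$\m\to\gr(T_xM)$. For $\mu=1$ this is an ordinary first order structure.

Throughout, we assume that $G_0$ is of \emph{finite type}. This means that the
prolongation $\g=\m\oplus\g_0\oplus\dots\oplus\g_\nu$ of \cite{Ta70} is finite
dimensional. Put $\p=\g_{\ge0}$, $\p_+=\g_{>0}$ and $P=G_0\ltimes P_+$, where
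$P_+$ is the simply connected group with Lie algebra $\p_+$. The spaces
\[
C^q=\Lambda^q\m^*\otimes\g\simeq\Lambda^q(\g/\p)^*\otimes\g
\]
are $P$--modules. They are graded by homogeneity, $C^q=\bigoplus_jC^q_j$, and we
write $C^q_+=C^q_{\geq1}$. The Lie algebra differential $\partial$ is
$G_0$--equivariant and preserves this grading. By the definition of the
prolongation,
\begin{equation}\label{exact}
0\to\g_j\xrightarrow{\ \partial\ }C^1_j\xrightarrow{\ \partial\ }C^2_j
\quad\text{is exact for all }j\ge1,
\end{equation}
and no nonzero element of $\p$ commutes with $\m_{-1}$.

We call $G_0$ \emph{reductive} if $\m$ is a completely reducible
$G_0$--module. Then so are all tensor spaces over $\m$, see \cite{Ch}, and hence
all $C^q_j$. We call $G_0$ \emph{algebraic} if it is open in the group of real
points of an algebraic subgroup of $GL(\m)$. An algebraic $G_0$ is reductive if
and only if its unipotent radical is trivial, see \cite{Mos}. This is
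equivalent to the condition
\begin{itemize}
\item[(R)] no nonzero ideal of $\g_0$ consists of nilpotent endomorphisms of
$\m$.
\end{itemize}

\nr{1.2. Gauges.}
Let $u$ be a section of $\cG_0$ over an open set $U$. A \emph{gauge over $u$} is
a form $\eta\in\Omega^1(U,\g)$ such that $\eta(T^iM)\subset\g_{\ge i}$ for
$i<0$, and such that the induced map $\gr(TM)\to\m$ is $u^{-1}$. Consider a
regular Cartan geometry $(\cG\to M,\omega)$ of type $(\g,P)$ with underlying
structure $\cG/P_+=\cG_0$. The pullback of $\omega$ along any lift of $u$ is a
gauge over $u$. Conversely, each gauge defines such a geometry on $U\times P$.
Multiplying the lift by $h\colon U\to P$ replaces $\eta$ by
\[
\eta\cdot h=\Ad(h^{-1})\eta+h^*\omega_P,
\]
where $\omega_P$ is the Maurer--Cartan form. This is a gauge over the same $u$
if $h$ has values in $P_+$.

The curvature $d\eta+\frac12[\eta,\eta]$ is given by a function
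$\kappa\colon U\to C^2_+$. Two gauges over $u$ are related by
$\eta'=\eta+\varphi\circ\eta$ with $\varphi\colon U\to C^1_+$. We need the
following standard facts for $j\ge1$, see \cite[section 4]{Ca}. Subscripts
denote homogeneous components.
\begin{itemize}
\item[(a)] If $\varphi$ has values in $C^1_{\ge j}$, then
$\kappa'\equiv\kappa+\partial\varphi_j$ modulo $C^2_{>j}$.
\item[(b)] If $\eta'=\eta\cdot\exp\chi$ with $\chi\colon U\to\g_j$, then
$\varphi\equiv\partial\chi$ modulo $C^1_{>j}$.
\item[(c)] If $\kappa$ has values in $C^2_{\ge j}$, then $\partial\kappa_j=0$.
\end{itemize}

\begin{stat}{Lemma.}
If $\eta'=\eta\cdot h$ with $h\colon U\to P_+$, then $h$ is determined by
$\eta$ and $\eta'$. It depends smoothly on parameters whenever $\eta$ and
$\eta'$ do.
\end{stat}

\begin{proof}
Write $h=\exp\chi_1\cdots\exp\chi_\nu$ with $\chi_j\colon U\to\g_j$. By (b),
$\partial\chi_j$ is the degree $j$ part of the difference between $\eta'$ and
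$\eta\cdot\exp\chi_1\cdots\exp\chi_{j-1}$. By \eqref{exact}, this determines the
$\chi_j$ recursively.
\end{proof}

\nr{1.3. Definition.}
A \emph{natural Cartan connection} for $G_0$--structures is a rule which assigns
to each structure $\cG_0\to M$ a regular Cartan geometry $(\cG\to M,\omega)$ of
type $(\g,P)$ with underlying structure $\cG_0$, subject to two conditions.
\begin{itemize}
\item[(N1)] Each isomorphism between the restrictions of two structures to open
subsets lifts to an isomorphism between the restrictions of their Cartan
geometries.
\item[(N2)] If a structure and a section $u$ depend smoothly on finitely many
parameters, then the gauges over $u$ can locally be chosen to depend smoothly
on them.
\end{itemize}
These are the usual requirements on natural operators, cf.\ \cite{KMS}. The
lifts in (N1) are unique by Lemma 1.2.

A \emph{normalization condition} is a $P$--submodule $N\subset C^2_+$ such that,
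for all $j\ge1$, the space $\gr_jN\subset C^2_j$ of leading terms of elements of
$N\cap C^2_{\ge j}$ is a complement to $\partial C^1_j$, see
\cite[Definition 3.3]{Ca}. We call $N$ \emph{graded} if it is the sum of the
spaces $N_j=N\cap C^2_j$.

The first case of the next result is due to Morimoto, see
\cite[Theorem 3.10.1]{Mo} and \cite[Theorem 4.12]{Ca}. We repeat the standard
argument, since we also need (N2) and the second case.

\begin{stat}{1.4. Proposition.}
Suppose that $N$ is a graded normalization condition, or that $N=0$ and
$H^2_j(\m,\g)=0$ for all $j\ge1$. Then each $G_0$--structure underlies a regular
Cartan geometry whose curvature has values in $N$. This geometry is unique up to
a unique isomorphism covering the identity of $\cG_0$, and it defines a natural
Cartan connection.
\end{stat}

\begin{proof}
Start with any gauge over a local section $u$, and suppose that $\kappa_i$ has
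values in $N_i$ for $i<j$. Then $\kappa_j$ has values in
$N_j\oplus\partial C^1_j$; in the second case this follows from (c). Applying a
fixed linear map to $\kappa_j$, we find $\varphi_j$ such that
$\kappa_j+\partial\varphi_j$ has values in $N_j$. By (a), finitely many such
steps lead to a gauge with curvature in $N$. The procedure depends smoothly on
parameters.

Let $\eta$, $\eta'$ be two such gauges over $u$ whose difference $\varphi$ has
values in $C^1_{\ge j}$. By (a), $\partial\varphi_j$ has values in
$N_j\cap\partial C^1_j=0$, so $\varphi_j=\partial\chi$ by \eqref{exact}. The
curvature of $\eta\cdot\exp\chi$ still lies in $N$, and by (b) this gauge
differs from $\eta'$ only in degrees $>j$. By induction, $\eta'=\eta\cdot h$ for
some $h\colon U\to P_+$, which is unique by Lemma 1.2. Hence the local
geometries glue together and isomorphisms lift.
\end{proof}

\nr{1.5. The standard structure.}
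Let $M^\flat$ be the simply connected group with Lie algebra $\m$, identified
with $\m$ by the exponential map, and let $\theta$ be its left Maurer--Cartan
form. The left invariant distribution $\theta^{-1}(\m_{-1})$ and the frame
$u^\flat=(\gr\theta)^{-1}$ define the \emph{standard structure}. The gauge
$\theta$ defines a flat Cartan connection $\omega^\flat$ on
$\cG^\flat=M^\flat\times P$. Definition 1.3 does not require that this geometry
is the one assigned to the standard structure, but we can always arrange it.

\begin{stat}{Lemma.}
If a natural Cartan connection exists, then there is one which assigns
$(\cG^\flat,\omega^\flat)$ to the standard structure.
\end{stat}

\begin{proof}
Let $(\cG,\omega)$ be assigned to the standard structure. Fix $v_0\in\cG^\flat$
and $w_0\in\cG$ over the same point of $\cG_0$. By flatness, for each
$v\in\cG^\flat$ there is a unique germ $f_v$ of an automorphism of
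$(\cG^\flat,\omega^\flat)$ with $f_v(v_0)=v$, and it depends smoothly on $v$.
Each local automorphism $f$ of $\cG^\flat$ induces one of $\cG_0$, which lifts
to a local automorphism $\tilde f$ of $\cG$. Put $F(v)=\tilde f_v(w_0)$. The map
$F\colon\cG^\flat\to\cG$ covers the identity of $\cG_0$. By Lemma 1.2 it is
smooth and satisfies $F\circ f=\tilde f\circ F$. Since the maps $f$ act
transitively, $F^*\omega=\psi\circ\omega^\flat$ for a constant linear map
$\psi\colon\g\to\g$.

Define $\rho\colon P\to P$ by $F(v_0p)=w_0\rho(p)$. Applying $\tilde f_v$ gives
$F(vp)=F(v)\rho(p)$. So $\rho$ is a smooth homomorphism, and it induces the
identity on $P/P_+$. If $\rho(p)=e$, then $\tilde f_{v_0p}$ has a fixed point
and is therefore the identity germ. Then $f_{v_0p}$ covers the identity of
$\cG_0$, and $p=e$ by Lemma 1.2. As $P_+$ is connected, $\rho$ is an
automorphism.

Consequently $F$ is a diffeomorphism and $\psi$ is invertible. It restricts to
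the derivative of $\rho$ on $\p$, and $\psi\circ\Ad(p)=\Ad(\rho(p))\circ\psi$.
Since both geometries have the same underlying structure, $\psi$ preserves
$\g_{\ge i}$ and induces the identity on $\m_i$ for all $i<0$. Now modify every
geometry produced by the given rule: let $p\in P$ act as $\rho(p)$ did before,
and compose the Cartan connection with $\psi^{-1}$. The result is a Cartan
geometry with gauges $\psi^{-1}\circ\eta$. So it is regular, has the same
underlying structure, and (N1) and (N2) remain valid. For the standard
structure, $F$ is an isomorphism from $\cG^\flat$ onto the modified geometry.
\end{proof}

\section{The obstruction}

A normalization condition and a natural connection both prescribe a response to
infinitesimal changes of the standard frame. We show that on changes of high
polynomial degree this response yields an invariant projection onto $\g_0$.

\nr{2.1. Polynomial cochains.}
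Let $\delta_\lambda$ be the dilations of $M^\flat=\m$, which act by $\lambda^i$
on $\m_{-i}$. Let $\cO=\bigoplus_{i\ge0}\cO_i$ be the algebra of polynomials on
$\m$, where $f\in\cO_i$ means $f\circ\delta_\lambda=\lambda^if$. Each $\cO_i$ is
a nonzero finite dimensional $A$--module. We give $\cO_i\otimes C^q_j$ the
\emph{weight} $i+j$, and denote the part of weight $k$ by a subscript $k$.

Using $\theta$, we identify functions with values in $C^q$ with $\g$--valued
$q$--forms on $M^\flat$. The operator $D=d+[\theta,\,\cdot\,]$ satisfies $D^2=0$
by the Maurer--Cartan equation. It splits as $D=\nabla+\partial$, where
\[
(\nabla\chi)(X)=X\cdot\chi,\qquad
(\nabla\varphi)(X,Y)=X\cdot\varphi(Y)-Y\cdot\varphi(X)
\]
for $q=0$ and $q=1$, and $X,Y\in\m$ act as left invariant vector fields. Both
$\nabla$ and $\partial$ are $G_0$--equivariant and preserve the weight. The
operator $\nabla$ strictly raises the homogeneity $j$. Put
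\[
Q_k=(\cO\otimes C^1_+)_k\big/D(\cO\otimes\p_+)_k .
\]
For $\tau\in\cO_k\otimes\g_0$ we have $\nabla\tau\in(\cO\otimes C^1_+)_k$, so
there is the class $[\nabla\tau]\in Q_k$. Note that $C^1_0$ is the space of
grading preserving endomorphisms of $\m$, so $\g_0\subset\fa\subset C^1_0$.

\begin{stat}{2.2. Lemma.}
Let $k>\nu$, and let $E\subset C^1_0$ be a $G_0$--submodule containing $\g_0$.
Suppose that there is a $G_0$--equivariant linear map
$L\colon\cO_k\otimes E\to Q_k$ with $L(\tau)=-[\nabla\tau]$ for all
$\tau\in\cO_k\otimes\g_0$. Then $\g_0$ has a $G_0$--invariant complement in $E$.
\end{stat}

\begin{proof}
We use an infinitesimal version of the classical radial gauge. Let $\mathbb E$
be the generator of the dilations, so that $\mathbb Ef=if$ for $f\in\cO_i$. The
function $\varepsilon=\theta(\mathbb E)$ is an $A$--invariant element of
$\bigoplus_i\cO_i\otimes\m_{-i}$. Define equivariant maps
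\[
\iota\colon(\cO\otimes C^1_+)_k\to(\cO\otimes\p)_k,\qquad
D'\colon(\cO\otimes\p)_k\to(\cO\otimes C^1_+)_k
\]
as follows. We put $\iota\varphi=\pr_\p(\varphi(\varepsilon))$, where $\pr_\p$ is
the projection along $\m$. We put $D'=\nabla$ on $\cO_k\otimes\g_0$ and $D'=D$
on $(\cO\otimes\p_+)_k$. For $\chi\in\cO_{k-j}\otimes\g_j$ with $0\le j\le\nu$,
\[
\iota D'\chi=(k-j)\chi+\pr_\p[\varepsilon,\chi],
\]
and the last term has values in $\g_0\oplus\dots\oplus\g_{j-1}$. Since $k>\nu$,
the map $\iota D'$ is invertible. The equivariant map
$R=\pr_{\g_0}\circ(\iota D')^{-1}\circ\iota$ satisfies $RD'=\pr_{\g_0}$. So it
descends to $Q_k$, and $R[\nabla\tau]=\tau$.

Thus $T=-R\circ L$ is an equivariant projection from $\cO_k\otimes E$ onto
$\cO_k\otimes\g_0$. We take its partial trace. For a basis $f_i$ of $\cO_k$ with
dual basis $f^i$, put
\[
\Pi(B)=\frac1{\dim\cO_k}\sum_i(f^i\otimes\id)\,T(f_i\otimes B),\qquad B\in E.
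\]
Then $\Pi\colon E\to\g_0$ is equivariant and restricts to the identity on
$\g_0$.
\end{proof}

\begin{stat}{2.3. Proposition.}
If $\partial C^1_j$ has a $G_0$--invariant complement in $C^2_j$ for all
$j\ge1$, then $\g_0$ has a $G_0$--invariant complement in $\gl(\m)$.
\end{stat}

\begin{proof}
The complements define an equivariant graded projection
$\pi\colon C^2_+\to\partial C^1_+$. We claim that $\pi D$ induces an isomorphism
$Q_k\to(\cO\otimes\partial C^1_+)_k$. If $\varphi$ has homogeneity $j$, then
$\pi D\varphi$ equals $\partial\varphi$ up to terms of higher homogeneity. This
gives surjectivity. If $\pi D\varphi=0$ and $\varphi_j$ is the lowest component
of $\varphi$, then $\partial\varphi_j=0$. So $\varphi_j=\partial\chi$ with
$\chi\in\cO_{k-j}\otimes\g_j$. We replace $\varphi$ by $\varphi-D\chi$ and
continue, which gives injectivity.

For $\sigma\in\cO_k\otimes C^1_0$ we have $\nabla\sigma\in(\cO\otimes C^2_+)_k$.
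Let $L(\sigma)=[\varphi]$ be the unique class with
$\pi D\varphi=-\pi\nabla\sigma$. Then $L$ is linear and equivariant. Let
$\tau\in\cO_k\otimes\g_0$, and write $\hat\tau$ for $\tau$ viewed as an element
of $\cO_k\otimes C^1_0$. Then $D\tau=\nabla\tau-\hat\tau$ and
$\partial\hat\tau=0$. So $D^2\tau=0$ reads $D(\nabla\tau)=\nabla\hat\tau$, whence
$L(\hat\tau)=-[\nabla\tau]$. Lemma 2.2 gives an invariant complement to $\g_0$
in $C^1_0$, and we add to it the other graded components of $\gl(\m)$.
\end{proof}

\begin{stat}{2.4. Proposition.}
If a natural Cartan connection exists, then for each $k\ge1$ there is a linear
map $L_k\colon\cO_k\otimes\fa\to Q_k$ with the following properties.
\begin{enumerate}
\item $L_k$ is $G_0$--equivariant.
\item $L_k(\tau)=-[\nabla\tau]$ for $\tau\in\cO_k\otimes\g_0$.
\item If $\mu=1$, then $L_1(d\xi)=0$ for every homogeneous quadratic map
$\xi\colon\m\to\m$.
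\end{enumerate}
In particular, $\g_0$ has a $G_0$--invariant complement in $\fa$.
\end{stat}

\begin{proof}
We use a natural connection as in Lemma 1.5 and work with germs at the origin of
$M^\flat$. A smooth function $a$ with values in $A$ defines a $G_0$--structure
$S_a$, given by the standard distribution and the frame
$u_a=u^\flat\circ a^{-1}$. The gauges over $u_a$ are the forms
$(a+\varphi)\circ\theta$, where $\varphi$ has values in $C^1_+$.

Let $a_t$ be a smooth family with $a_0=\id$. By (N2), the natural connections of
the $S_{a_t}$ have a smooth family of gauges $\eta_t$ over $u_{a_t}$. Acting by
one fixed $P_+$--valued function, we may assume $\eta_0=\theta$. Then
\[
\tfrac d{dt}\big|_0\eta_t=(\sigma+\varphi)\circ\theta,
\]
where $\sigma=\frac d{dt}|_0a_t$ has values in $\fa$ and $\varphi$ has values in
$C^1_+$. By Lemma 1.2, any other choice is $\eta_t\cdot h_t$ for a smooth family
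$h_t$ with values in $P_+$ and $h_0=e$. It changes $\varphi$ by $D\chi$, where
$\chi=\frac d{dt}|_0h_t$. So the class of $\varphi$ modulo such terms is well
defined.

This class depends only on $\sigma$, and it does so linearly. Indeed, (N2)
applied to the two--parameter family $a_sb_t$ shows that the class of $a_tb_t$
is the sum of the classes of $a_t$ and $b_t$. Rescaling $t$ rescales the class.
Finally, if $\sigma=0$, then $a_t=\exp(t^2c_t)$ for a smooth family $c_t$, and
(N2) applied to $\exp(sc_t)$ shows that the class vanishes.

For $\sigma\in\cO_k\otimes\fa$, let $L_k(\sigma)\in Q_k$ be the class of the
weight $k$ part of the Taylor series of $\varphi$. This is well defined, since
$D$ preserves the weight.

(1) An element $g\in G_0$ is an automorphism of $M^\flat$ with
$g^*\theta=g\circ\theta$. It maps $S_a$ isomorphically onto $S_{g\cdot a}$, where
$(g\cdot a)(x)=g\,a(g^{-1}x)\,g^{-1}$. By (N1), if $\eta=(a+\varphi)\circ\theta$
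is a gauge of the connection of $S_a$, then
$\Ad(g)\circ(g^{-1})^*\eta=(g\cdot a+g\cdot\varphi)\circ\theta$ is a gauge of the
connection of $S_{g\cdot a}$.

(2) For $a_t=\exp(t\tau)$, the structure $S_{a_t}$ is the standard one, written
in the frame $u^\flat\exp(-t\tau)$. So we may take
$\eta_t=\theta\cdot\exp(-t\tau)$. Its derivative at $t=0$ is
$(\tau-\nabla\tau)\circ\theta$.

(3) Here $\theta=dx$. For $a_t=\id+t\,d\xi$, the map $x\mapsto x+t\xi(x)$ is a
local isomorphism from $S_{a_t}$ to the standard structure. By (N1) we may take
$\eta_t=a_t\circ\theta$, and so $\varphi=0$.

The last assertion follows from (1), (2) and Lemma 2.2.
\end{proof}

The following argument is classical, cf.\ \cite[Chapter III]{Ja}.

\begin{stat}{2.5. Lemma.}
If $\g_0$ has a $G_0$--invariant complement in $\gl(\m)$, then {\rm(R)} holds.
\end{stat}

\begin{proof}
Suppose that (R) fails. The ideal in question is nilpotent by Engel's theorem.
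Let $e\ne0$ lie in its center. Then $(\ad e)^2\g_0=0$. By the Jacobson--Morozov
theorem, $e=(\ad e)^2f$ for some $f\in\gl(\m)$. Applying an equivariant
projection $\Pi$ onto $\g_0$, we get $e=(\ad e)^2\Pi(f)=0$, a contradiction.
\end{proof}

\section{Canonical Cartan connections}

We now show that (R) forces $\p_+$ to lie in a canonical Levi subalgebra of
$\g$. Graded Levi decompositions are a familiar tool in the study of
prolongations, cf.\ \cite{MN}. Let $\fr$ be the radical of $\g$. It is a graded
ideal, and we put $\fr_-=\fr\cap\m$.

\begin{stat}{3.1. Lemma.}
Assume {\rm(R)}. Then $\fr=\fr_-\oplus\fr_0$ and $[\g,\fr]\subset\fr_-$. There is
a unique graded Levi subalgebra $\fl\subset\g$. It is $P$--invariant, and
$\p_+=\fl_+$, $\m=\fl_-\ltimes\fr_-$.
\end{stat}

\begin{proof}
The graded ideal $\fn=[\g,\fr]$ acts nilpotently in every finite dimensional
representation of $\g$. Hence $\fn_0=0$ by (R). If $j\ge1$ and $\fn_{j-1}=0$,
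then $[\fr_j,\m_{-1}]\subset\fn_{j-1}=0$, so $\fr_j=0$ and $\fn_j=0$. This
proves the first assertion.

By \cite{Mos}, some Levi subalgebra $\fl$ is invariant under the dilations, that
is, graded. Let $s,s'\colon\g/\fr\to\g$ be two grading preserving homomorphisms
which split the projection. Modulo $\fn$, both have as image the derived algebra
of the reductive algebra $\g/\fn$. So $c=s'-s$ has values in $\fn$. Suppose it
has values in the term $\fn^i$ of the lower central series. Modulo $\fn^{i+1}$
it is then a cocycle of degree zero. By Whitehead's lemma it is the coboundary
of an element of $\fn^i/\fn^{i+1}$, which may be taken of degree zero. As
$\fn_0=0$, the map $c$ has values in $\fn^{i+1}$. Thus $c=0$ and $\fl$ is unique.

It follows that $\fl$ is $G_0$--invariant. It is $P_+$--invariant because
$\fr_j=0$ for $j\ge1$ gives $\p_+=\fl_+$.
\end{proof}

\nr{3.2. The construction of a normalization condition.}
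Assume (R), and consider the graded $\fl$--modules
$K^b=\Lambda^b\fr_-^*\otimes\g$. Since $\fl$ and $\fr_-$ are $P$--invariant, we
have $\g/\p=\fl/(\fl\cap\p)\oplus\fr_-$ as $P$--modules. The Killing form of
$\fl$ identifies the dual of the first summand with $\fl_+$. Thus
\[
C^q=\bigoplus_{a+b=q}\Lambda^a\fl_+\otimes K^b
\]
as $P$--modules, and $\partial=\partial_\fl+\delta$. Here $\partial_\fl$ is the
differential of $\fl_-$ with coefficients in $K^b$, and $\delta$ is $(-1)^a$
times the differential $K^b\to K^{b+1}$ of $\fr_-$.

Let $\partial^*$ be the homology differential of $\fl_+$ with coefficients in
$K^b$. All these maps preserve the homogeneity and are $G_0$--equivariant. The
differential of $\fr_-$ is a homomorphism of $\fl$--modules, so $\delta$
anticommutes with $\partial_\fl$ and with $\partial^*$. Put
$\cH=\ker\partial_\fl\cap\ker\partial^*$. Kostant's Hodge decomposition, see
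\cite{Ko} or \cite[section 3.3]{CS}, applies to every finite dimensional
$\fl$--module and gives
\begin{gather*}
C=\im\partial_\fl\oplus\cH\oplus\im\partial^*,\qquad
\ker\partial_\fl=\im\partial_\fl\oplus\cH,\\
\ker\partial^*=\cH\oplus\im\partial^*,\qquad
\fl_+\cdot\ker\partial^*\subset\im\partial^*.
\end{gather*}
The three summands of $C$ are preserved by $\delta$.

\begin{stat}{Proposition.}
Assume {\rm(R)}. Suppose that for each $j\geq1$, either $\delta\cH^1_j=0$ or
$\partial C^1_j$ has a $G_0$--invariant complement in $C^2_j$. Then each
$\delta\cH^1_j$ has a $G_0$--invariant complement $N'_j$ in $\cH^2_j$, and
\[
N=\bigoplus_{j\ge1}\bigl(N'_j\oplus\partial^*C^3_j\bigr)
\]
is a graded normalization condition.
\end{stat}

\begin{proof}
With $\cA=\im\partial_\fl\oplus\im\partial^*$, the splitting $C=\cH\oplus\cA$ is
a direct sum of complexes for $\partial$, and $\partial=\delta$ on $\cH$. The
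map $\partial_\fl\colon\im\partial^*\to\im\partial_\fl$ is bijective, and
$\delta$ preserves $\im\partial^*$. Hence
$\cA=\partial(\im\partial^*)\oplus\im\partial^*$, and so
$\partial\cA=\partial(\im\partial^*)$. Therefore
\[
\partial C^1_j=\delta\cH^1_j\oplus\partial\cA^1_j,\qquad
C^2_j=\cH^2_j\oplus\partial\cA^1_j\oplus\partial^*C^3_j .
\]
If $\delta\cH^1_j=0$, take $N'_j=\cH^2_j$. Otherwise restrict an equivariant
projection $C^2_j\to\partial C^1_j$ to $\cH^2_j$, and compose it with the
projection along $\cA$. This is an equivariant projection onto $\delta\cH^1_j$,
and we take its kernel for $N'_j$.

By the displayed formulae, $N_j$ is a $G_0$--invariant complement to
$\partial C^1_j$. Since $N\subset\ker\partial^*$ and $\p_+=\fl_+$, we have
$\p_+\cdot N\subset\im\partial^*\cap C^2_+\subset N$. So $N$ is $P$--invariant.
\end{proof}

If $\g$ is semisimple, then $\delta=0$ and $N=\ker\partial^*\cap C^2_+$. For
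$\mu=1$ this is the normalization used in \cite{CSS}.

\begin{stat}{3.3. Theorem.}
For every $\m$ and every Lie subgroup $G_0\subset A$ of finite type, the
following conditions are equivalent.
\begin{enumerate}
\item There is a normalization condition.
\item There is a graded normalization condition.
\item For all $j\ge1$, the space $\partial C^1_j$ has a $G_0$--invariant
complement in $C^2_j$.
\end{enumerate}
They hold whenever $G_0$ is reductive. If $G_0$ is algebraic, they hold if and
only if $G_0$ is reductive. When they hold, each $G_0$--structure carries a
unique normal Cartan connection with respect to the condition $N$ of\/ {\rm3.2},
and this connection is natural.
\end{stat}

\begin{proof}
Clearly (2) implies (1). The spaces $\gr_jN$ are $G_0$--invariant, so (1) implies
(3). By Proposition 2.3 and Lemma 2.5, (3) implies (R), and then Proposition 3.2
gives (2). If $G_0$ is reductive, (3) holds by complete reducibility. If $G_0$ is
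algebraic and (3) holds, then (R) shows that $G_0$ is reductive. The last
assertion is Proposition 1.4.
\end{proof}

In particular, distributions with a symbol $\m$ of finite type admit a
normalization condition exactly when the algebraic group $A$ is reductive. This
decides, for all symbols at once, the question studied in \cite{DDZ} for
particular ones.

\begin{stat}{3.4. Theorem.}
Suppose that $A$ is reductive, and let $G_0\subset A$ be an algebraic subgroup of
finite type. Then $G_0$--structures admit a natural Cartan connection if and
only if $G_0$ is reductive.
\end{stat}

\begin{proof}
If $G_0$ is reductive, we apply Theorem 3.3. Conversely, a natural connection
gives a $G_0$--invariant complement to $\g_0$ in $\fa$ by Proposition 2.4. Since
$A$ is reductive, $\fa$ has an $A$--invariant complement in $\gl(\m)$. So (R)
holds by Lemma 2.5.
\end{proof}

The assumption on $A$ is satisfied by the abelian algebras of depth one, by the
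Heisenberg algebras and by all free nilpotent algebras.

\section{Particular structures}

\nr{4.1. The first order case.}
Let $\mu=1$ and write $\m=V$, so that $A=GL(V)$. The map
$\partial\colon V^*\otimes\g_0\to\Lambda^2V^*\otimes V$ is the restriction of the
$GL(V)$--equivariant surjection
\[
\Alt\colon V^*\otimes\gl(V)\to\Lambda^2V^*\otimes V,\qquad
\Alt(\varphi)(X,Y)=\varphi(X)Y-\varphi(Y)X .
\]
The intrinsic torsion has values in the cokernel of $\partial$. For $\g_1=0$ it
is classical that an invariant complement to the image of $\partial$ yields a
natural linear connection, see \cite[section 2]{MMV}. Such a complement is also
the starting point of the construction in \cite{CSS}. It turns out that nothing
else is ever needed, and that nothing less will do.

\begin{stat}{4.2. Theorem.}
For every Lie subgroup $G_0\subset GL(V)$ of finite type, the following
conditions are equivalent.
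\begin{enumerate}
\item $G_0$--structures admit a natural Cartan connection.
\item There is a normalization condition.
\item $\partial(V^*\otimes\g_0)$ has a $G_0$--invariant complement in
$\Lambda^2V^*\otimes V$.
\end{enumerate}
If $G_0$ is algebraic, they hold if and only if $G_0$ is reductive.
\end{stat}

\begin{proof}
By Theorem 3.3, (2) implies (1). Write $B=\partial(V^*\otimes\g_0)$.

Assume (1). We have $\cO_1\otimes\fa=V^*\otimes\gl(V)$ and
$Q_1=C^1_1/\partial\g_1$. By Proposition 2.4, the map
$-\partial\circ L_1\colon V^*\otimes\gl(V)\to B$ is equivariant, agrees with
$\Alt$ on $V^*\otimes\g_0$, and vanishes on $S^2V^*\otimes V=\ker\Alt$. So it
descends to an equivariant projection $\Lambda^2V^*\otimes V\to B$, which proves
(3).

Assume (3), and let $\pi$ be an equivariant projection onto $B$. We first prove
(R). If it fails, then as in 2.5 we find a nilpotent $e\ne0$ in $\g_0$ with
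$(\ad e)^2\g_0=0$, and $f\in\gl(V)$ with $(\ad e)^2f=e$. Let $s$ be minimal such
that $e^s$ acts as zero on $V^*$, and choose $\beta\in V^*$ with
$\alpha=e^{s-1}\beta\neq0$. By the Leibniz rule, $e^{s+1}$ annihilates
$V^*\otimes\g_0$, and hence $B$. On the other hand, $(\ad e)^3f=0$ gives
\[
e^{s+1}(\beta\otimes f)=\tbinom{s+1}2\,\alpha\otimes e .
\]
Since $\Alt(\alpha\otimes e)\in B$, we get
\[
\tbinom{s+1}2\Alt(\alpha\otimes e)=\pi\bigl(e^{s+1}\Alt(\beta\otimes f)\bigr)
=e^{s+1}\pi\bigl(\Alt(\beta\otimes f)\bigr)=0 .
\]
Thus $e=\alpha\otimes v$ for some $v\neq0$ in $V$. But then
$\alpha^{j+1}\otimes v\in\g_j$ for all $j$, which contradicts the finite type.

So (R) holds and 3.2 applies. For $j\ge2$, the cochains in $C^1_j$ have values
in $\fl_+$. The ideal $\fr_-\subset V$ is abelian, and
$[\fr_-,\fl_+]\subset\fr_-\cap\p=0$. Hence $\delta C^1_j=0$ for $j\ge2$. Together
with (3), this is the hypothesis of Proposition 3.2, and (2) follows. The last
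assertion is contained in Theorem 3.3.
\end{proof}

\begin{stat}{4.3. Corollary.}
If the conditions of Theorem 4.2 hold, then $\g=\fs\oplus(V'\rtimes\fk)$. Here
$\fs=\fs_{-1}\oplus\fs_0\oplus\fs_1$ is semisimple, and $\fk\subset\gl(V')$ has
trivial first prolongation. Either summand may be zero.
\end{stat}

\begin{proof}
Let $\fs$ be the sum of those simple ideals of $\fl$ whose grading is
nontrivial. It is generated by $\fl_{\pm1}$, and these commute with $V'=\fr_-$
for reasons of degree. By Lemma 3.1, $\fr_0$ is annihilated by the parabolic
subalgebra $\fl_{\ge0}$, and hence by $\fl$. So $\fs$ is a direct summand of
$\g$, with a complementary ideal $V'\rtimes\fk$ where $\fk\subset\g_0$. An
element of the first prolongation of $\fk$, extended by zero to $\fs_{-1}$, lies
in $\g_1=\fs_1$. It then has values in $\fs_0\cap\fk=0$.
\end{proof}

Thus, on the level of Lie algebras, the almost Hermitian symmetric structures
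and the structures with a natural linear connection are the only building blocks
of first order structures of finite type with a natural Cartan connection.

\nr{4.4. Examples.}
(1) For $n\ge3$, the stabilizer of a null line in $O(1,n-1)$ is algebraic, not
reductive, and has $\g_1=0$. So no natural construction assigns to a Lorentzian
metric and a null line field a linear connection for which both are parallel.
Likewise, conformal Lorentzian structures with a null line field have no natural
Cartan connection.

(2) Let $\m$ be the five dimensional Heisenberg algebra with $\m_{-1}=S^3\R^2$,
and let $G_0$ be the group of upper triangular matrices in $GL(2,\R)$. The
prolongation lies in the split form of $G_2$. These structures include the
marked contact Engel structures, whose normalization conditions are discussed in
\cite[6.2.2]{MNS}. By Theorem 3.4, this group admits no natural Cartan
connection.

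(3) Let $\dim V=n\ge2$, and let $Z=\id+Z'$ with $Z'\ne0$ nilpotent. The group
$G_0=\exp(\R Z)$ has $\g_1=0$ and is not reductive. The equivariant map which
sends $T\in\Lambda^2V^*\otimes V$ to the form
$X\mapsto\operatorname{tr}(Z^{-1}T(X,\cdot))$ takes $\partial(\alpha\otimes Z)$ to
$(n-1)\alpha$. So 4.2.(3) holds. Hence algebraicity is needed in the statements
about reductivity.

\nr{4.5. A rigid case.}
It remains to see whether the assumption on $A$ in Theorem 3.4 can be omitted.
Let $\fl=\mathfrak{sl}(6,\R)$, graded by the heights of the roots. Let $W$ be a
copy of the adjoint representation with the same grading, viewed as an abelian
Lie algebra. Put
\[
\fk=\fl\oplus\R\id_W\subset\gl(W),\qquad\g=\fk\ltimes W,\qquad
\m=\fl_-\ltimes W_{<0},
\]
where $\id_W$ has degree zero. Then $\m\simeq\fl_-\otimes\R[t]/(t^2)$ has
dimension $30$, and it is generated by $\m_{-1}$, which has dimension $10$.

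\begin{stat}{4.6. Theorem.}
For this $\m$ and $G_0=A$, the prolongation is $\g$. The group $G_0$ is algebraic
and not reductive, and there is no normalization condition. Nevertheless, all
distributions with symbol $\m$ are locally flat, and they carry a natural Cartan
connection.
\end{stat}

\begin{proof}
Let us say that a graded subalgebra $\mathfrak b\subset\g$ has property (V) if
$H^q_k(\mathfrak b,\g)=0$ for $q\le2$ and $k\ge c_q$, where $c_0=c_1=0$ and
$c_2=1$. It suffices to prove (V) for $\m$. Indeed, the cases $q\le1$ say that
$\g_0=\fa$ and that $\g$ is the prolongation. The ideal $W_0\subset\g_0$ violates
(R), so Theorem 3.3 excludes normalization conditions. The case $q=2$ allows us
to apply Proposition 1.4 with $N=0$.

We first prove (V) for $\fl_-\ltimes W$. Kostant's theorem is used here as in
the rigidity results of \cite{Ya}. Let $E$ be an irreducible $\fl$--module with
lowest weight $-\lambda$, where $\lambda=\sum\lambda_i\omega_i$ in terms of the
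fundamental weights. We grade $E$ by the grading element of $\fl$. By
\cite{Ko}, the weights of $H^a(\fl_-,E)$ are $-w\cdot\lambda$, where $w$ runs
through the Weyl group elements of length $a$ and the dot denotes the affine
action. Their degrees are $-\hgt(w\cdot\lambda)$. Note that
$\hgt\omega_i=i(6-i)/2\ge5/2$.
\begin{itemize}
\item For $a=0$ the degree is $-\hgt\lambda\le0$. It is negative if
$\lambda\ne0$.
\item For $a=1$ the degrees are $\lambda_i+1-\hgt\lambda$. They are negative if
$\lambda\neq0$.
\item For $a=2$ and $E=W$ we have $\lambda=\omega_1+\omega_5$, of height $5$. For
$w=s_is_j$, the height of $\lambda-w\cdot\lambda$ is $\lambda_i+\lambda_j+2\le4$
if the nodes $i,j$ are not adjacent, and $\lambda_i+2\lambda_j+3\le5$ if they
are. So the degrees are at most $0$.
\end{itemize}
Now consider the Hochschild--Serre spectral sequence with
$E_2^{a,b}=H^a(\fl_-,H^b(W,\g))$. All the modules $H^b(W,\g)$ are graded by the
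grading element of $\fl$. We have $H^0(W,\g)=W$ and
\[
H^1(W,\g)=\ker\bigl(W^*\otimes\fk\to\Lambda^2W^*\otimes W\bigr)\oplus\gl(W)/\fk .
\]
The latter module has no trivial summand. For $\gl(W)/\fk$ this is Schur's lemma.
The invariants in $W^*\otimes\fk$ are the multiples of the identification
$W\to\fl$, whose differential is a nonzero multiple of the bracket of $\fl$. By
the above list, $E_2^{0,0}$, $E_2^{1,0}$, $E_2^{0,1}$ and $E_2^{1,1}$ lie in
negative degrees, while $E_2^{2,0}$ and $E_2^{0,2}$ lie in nonpositive degrees.
This proves (V) for $\fl_-\ltimes W$.

Next put $\m^{(j)}=\fl_-\ltimes W_{<j}$ for $0\le j\le6$, so that $\m^{(0)}=\m$
and $\m^{(6)}=\fl_-\ltimes W$. Each $\m^{(j)}$ is an ideal in $\m^{(j+1)}$ with
abelian quotient $W_j$. Suppose that (V) fails for $\m^{(j)}$, and let $q$ be the
least index for which it fails. The algebra $W_j$ acts on the nonzero space
$H^q_{\ge c_q}(\m^{(j)},\g)$ by commuting nilpotent operators of degree $j\ge0$.
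So there is a nonzero invariant class of some degree $k\ge c_q$. It lies in the
term $E_2^{0,q}$ of the spectral sequence for $\m^{(j)}\subset\m^{(j+1)}$. For
$r\ge2$, the differential $d_r$ maps it to a subquotient of
\[
\Lambda^rW_j^*\otimes H^{q-r+1}_{k+rj}(\m^{(j)},\g),
\]
which is zero by the minimality of $q$. Hence the class survives, and (V) fails
for $\m^{(j+1)}$. By descending induction, (V) holds for $\m$.
\end{proof}

\nr{4.7. Remark.}
In Theorem 4.6 the natural connection exists because the symbol leaves no room
for curvature. So for non--reductive $A$, neither the reductivity of $G_0$ nor
condition (C) characterizes the existence of natural Cartan connections. In that
case Theorem 3.3 still settles the existence of normalization conditions. For
general natural connections it gives a sufficient condition, and Proposition 2.4
gives a necessary one. We do not know a criterion which closes the gap between
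them.

\begin{thebibliography}{99}

\bibitem[Alekseevsky, David, 15]{AD} D.~V.~Alekseevsky, L.~David, \emph{Tanaka
structures (non holonomic $G$-structures) and Cartan connections}, J. Geom.
Phys. 91 (2015); arXiv:1409.8405.

\bibitem[\v Cap, 17]{Ca} A.~\v Cap, \emph{On canonical Cartan connections
associated to filtered G-structures}, arXiv:1707.05627.

\bibitem[\v Cap, Doubrov, The, 17]{CDT} A.~\v Cap, B.~Doubrov, D.~The, \emph{On
C-class equations}, arXiv:1709.01130.

\bibitem[\v Cap, Schichl, 00]{CSch} A.~\v Cap, H.~Schichl, \emph{Parabolic
geometries and canonical Cartan connections}, Hokkaido Math. J. 29 (2000),
453--505.

\bibitem[\v Cap, Slov\'ak, 09]{CS} A.~\v Cap, J.~Slov\'ak, \emph{Parabolic
Geometries I}, Math. Surveys Monogr. 154, Amer. Math. Soc., 2009.

\bibitem[\v Cap, Slov\'ak, Sou\v cek, 95]{CSS} A.~\v Cap, J.~Slov\'ak,
V.~Sou\v cek, \emph{Invariant operators on manifolds with almost Hermitian
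symmetric structures, II. Normal Cartan connections}, arXiv:dg-ga/9503004.

\bibitem[Chevalley, 55]{Ch} C.~Chevalley, \emph{Th\'eorie des groupes de Lie
III}, Hermann, 1955.

\bibitem[Day, Doubrov, Zelenko, 25]{DDZ} N.~Day, B.~Doubrov, I.~Zelenko,
\emph{Symplectification of rank 2 distributions, normal Cartan connections, and
Cartan prolongations}, arXiv:2506.09232.

\bibitem[Hong, Morimoto, 22]{HM} J.~Hong, T.~Morimoto, \emph{Prolongations,
invariants, and fundamental identities of geometric structures},
arXiv:2203.05182.

\bibitem[Jacobson, 62]{Ja} N.~Jacobson, \emph{Lie Algebras}, Interscience, 1962.

\bibitem[Kol\'a\v r, Michor, Slov\'ak, 93]{KMS} I.~Kol\'a\v r, P.~W.~Michor,
J.~Slov\'ak, \emph{Natural Operations in Differential Geometry}, Springer, 1993.

\bibitem[Kostant, 61]{Ko} B.~Kostant, \emph{Lie algebra cohomology and the
generalized Borel--Weil theorem}, Ann. of Math. 74 (1961), 329--387.

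\bibitem[Manno, Nurowski, Sagerschnig, 18]{MNS} G.~Manno, P.~Nurowski,
K.~Sagerschnig, \emph{The geometry of marked contact Engel structures},
arXiv:1809.06455.

\bibitem[Mart\'\i nez, Mu\~noz, Vald\'es, 98]{MMV} C.~Mart\'\i nez Ontalba,
J.~Mu\~noz Masqu\'e, A.~Vald\'es, \emph{The moduli of $G$-structures with linear
connection}, arXiv:math/9806160.

\bibitem[Medori, Nacinovich, 97]{MN} C.~Medori, M.~Nacinovich, \emph{Levi--Tanaka
algebras and homogeneous CR manifolds}, Compositio Math. 109 (1997), 195--250.

\bibitem[Morimoto, 93]{Mo} T.~Morimoto, \emph{Geometric structures on filtered
manifolds}, Hokkaido Math. J. 22 (1993), 263--347.

\bibitem[Mostow, 56]{Mos} G.~D.~Mostow, \emph{Fully reducible subgroups of
algebraic groups}, Amer. J. Math. 78 (1956), 200--221.

\bibitem[Tanaka, 70]{Ta70} N.~Tanaka, \emph{On differential systems, graded Lie
algebras and pseudo-groups}, J. Math. Kyoto Univ. 10 (1970), 1--82.

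\bibitem[Tanaka, 79]{Ta79} N.~Tanaka, \emph{On the equivalence problems
associated with simple graded Lie algebras}, Hokkaido Math. J. 8 (1979), 23--84.

\bibitem[Yamaguchi, 93]{Ya} K.~Yamaguchi, \emph{Differential systems associated
with simple graded Lie algebras}, Adv. Stud. Pure Math. 22 (1993), 413--494.

\end{thebibliography}

\end{document}
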